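\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cl}{\overline}
\newcommand{\ang}[1]{\left\langle{#1}\right\rangle}

\title[A short proof of fourfold Massey vanishing modulo $2$]
{A short proof of the vanishing of fourfold Massey products modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12G05; 55S30, 16K50}

\begin{document}

\begin{abstract}
Merkurjev and Scavia proved that, over any field, every non-empty fourfold
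Massey product of characters modulo $2$ contains zero. We give a short proof of
their theorem from Shapiro's lemma and elementary properties of quaternion
algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field with absolute Galois group $\Gamma$, and let $p$ be a prime.
To characters $\chi_1,\dots,\chi_n\in H^1(F,\Z/p\Z)$ one attaches their Massey
product $\ang{\chi_1,\dots,\chi_n}$, a possibly empty subset of
$H^2(F,\Z/p\Z)$. It is called \emph{defined} when it has an element, and it is
said to \emph{vanish} when $0$ is one of its elements.

Both conditions can be expressed with matrices. Write $U_{n+1}$ for the group of
upper unitriangular matrices of size $n+1$ over $\F_p$, and $\cl U_{n+1}$ for
the quotient in which the entry $(1,n+1)$ is ignored. By a theorem of Dwyer
\cite{Dw} (see \cite[Proposition 2.2]{HaW} for profinite groups), the product
$\ang{\chi_1,\dots,\chi_n}$ vanishes, respectively is defined, exactly when
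there is a continuous homomorphism $\Gamma\to U_{n+1}$, respectively
$\Gamma\to\cl U_{n+1}$, whose entry $(i,i+1)$ is $\chi_i$ for every $i$.

The Massey Vanishing Conjecture \cite{MT17,MT16} is the following statement.

\begin{conj}[Min\'a\v{c}--T\^an]\label{conj}
Over any field, and for any prime $p$, a defined Massey product of $n\geq3$
characters modulo $p$ vanishes.
\end{conj}

It has been established
\begin{itemize}
\item[--] for $n=3$ and $p=2$, by Hopkins--Wickelgren \cite{HoW} over number
fields and by Min\'a\v{c}--T\^an \cite{MT17} in general;
\item[--] for $n=3$ and all $p$, by Matzri \cite{Ma}, Efrat--Matzri \cite{EM}
and Min\'a\v{c}--T\^an \cite{MT16};
\item[--] over number fields, by Guillot--Min\'a\v{c}--Topaz--Wittenberg
\cite{GMT} for $n=4$ and $p=2$, and by Harpaz--Wittenberg \cite{HaW} for all $n$
and $p$.
\end{itemize}
On the other hand, a recent preprint of Min\'a\v{c}--T\^an--Tho \cite{MTT} gives
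counterexamples for $n=4$ and every odd $p$. For $n=4$ and $p=2$, Merkurjev and
Scavia treated the case $\chi_1=\chi_4$ in \cite{MSdeg} and the general case in
\cite{MS}. The aim of this note is to give a simpler proof of their result.

\begin{thm}[Merkurjev--Scavia]\label{mainthm}
Let $F$ be any field and let $\chi_1,\chi_2,\chi_3,\chi_4\in H^1(F,\Z/2\Z)$. If
$\ang{\chi_1,\chi_2,\chi_3,\chi_4}$ is defined, then it vanishes.
\end{thm}

Here is the plan, in the notation fixed below. Characteristic $2$ being
immediate, suppose that the characters correspond to $a,b,c,d\in F^\times$.
\begin{enumerate}
\item We cut $5\times5$ matrices into blocks of sizes $2,2,1$. This leads to
elements $\beta\in F_{a,c}^\times$ and $\gamma\in F_c^\times$ whose norms to $F$
are $b$ and $d$ up to squares. The product is defined if and only if, for some
such $\beta$ and $\gamma$, the symbol $(\beta,\gamma)\in\Br(F_{a,c})$ has
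trivial corestriction to $F$. It vanishes if and only if the same holds for the
corestriction to $F_a$ (Proposition~\ref{criterion}).
\item A symbol over a quadratic extension whose corestriction is trivial can be
made trivial by multiplying a prescribed slot by an element of the base field
(Proposition~\ref{rescale}).
\item We apply (2) at each step of the tower $F\subset F_c\subset F_{a,c}$. This
gives $y\in F^\times$ and $z\in F_c^\times$ with $(\beta z,\gamma y)=0$
(Proposition~\ref{key}). The norms change only by squares, so the product
vanishes by (1).
\end{enumerate}

Let us compare this with earlier work. The proof in \cite{MS} starts from the
criterion of \cite[Theorem A]{GMT}, which corresponds to blocks of sizes $2,1,2$
and involves a symbol over $F_{a,d}$. Its main step is
\cite[Proposition 3.1]{MS}, which is obtained by computing residues on the
affine plane, using homotopy invariance, and specializing at a suitable point.
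The account in the lecture notes \cite{MSlec} also goes through specialization.
With blocks of sizes $2,2,1$ this whole step disappears; see Remark~\ref{why}.

What is new here is the criterion (1) and its use in (3). The idea of computing
the obstruction by Shapiro's lemma is taken from \cite{GMT} and \cite{MSdeg},
and elements of $F_{a,c}$ of norm $b$ modulo squares are familiar from triple
products \cite{HoW}, \cite[\S3]{MSdeg}. Statement (2) is due to Merkurjev and
Scavia \cite[Proposition 4.4]{MSdeg}, and it is also the last step in \cite{MS}.
We prove it in full. As they do, we show that a certain binary form takes a
value in the base field, but we use the common slot lemma in place of the theory
of Albert forms. No result of \cite{GMT}, \cite{MSdeg} or \cite{MS} is assumed.

\subsection*{Notation}
Suppose that $\operatorname{char}(F)\neq2$. For $a,c\in F^\times$ we put
$F_a=F[t]/(t^2-a)$ and $F_{a,c}=F_a\otimes_FF_c$, and $\sqrt a$ is the class of
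$t$. These \'etale algebras need not be fields. For an \'etale $F$-algebra $E$,
Kummer theory identifies $H^1(E,\Z/2\Z)$ with $E^\times/E^{\times2}$ and
$H^2(E,\Z/2\Z)$ with $\Br(E)[2]$. The \emph{symbol} $(x,y)$ of $x,y\in E^\times$
is the cup product of their classes; it is symmetric and bimultiplicative. The
character of $a\in F^\times$ is written $\chi_a$, and $\ang{a,b,c,d}$ stands for
$\ang{\chi_a,\chi_b,\chi_c,\chi_d}$. Norms and corestrictions are both denoted
by $N_{E'/E}$. All cochains are continuous.

We use three textbook facts; see \cite[Propositions 4.7.1 and 1.1.7]{GS} and
\cite[Chapter I, \S5]{NSW}.
\begin{itemize}
\item[(F1)] Over a field, $(x,y)$ is the class of the quaternion algebra with
generators $i,j$ and relations $i^2=x$, $j^2=y$, $ij=-ji$.
\item[(F2)] Over a field, $(x,y)=0$ if and only if $y$ has the form $u^2-xv^2$.
In particular, $(x,y)=0$ whenever $x+y\in\{0,1\}$.
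\item[(F3)] Corestriction is transitive, is induced by the norm in degree $1$,
and satisfies the projection formula $N_{E'/E}(x',y)=(N_{E'/E}(x'),y)$ for
$x'\in E'^\times$ and $y\in E^\times$.
\end{itemize}

\section{Preliminaries}

Until the end of Section~\ref{key-section} we assume that
$\operatorname{char}(F)\neq2$.

\subsection{Fourfold Massey products}

For an \'etale $F$-algebra $E$, let $X_E$ be the finite $\Gamma$-set of
$F$-algebra homomorphisms $E\to F_{\mathrm{sep}}$, and let $M_E$ be the
$\Gamma$-module of functions $X_E\to\F_2$. Shapiro's lemma identifies
$H^*(\Gamma,M_E)$ with $H^*(E,\Z/2\Z)$. Under this identification, the pointwise
product of functions induces the cup product. For $E\subset E'$, pullback along
$X_{E'}\to X_E$ induces restriction, and summation over the fibers induces
corestriction. See \cite[Chapter I, \S\S5--6]{NSW}.

\begin{prop}\label{criterion}
Let $a,b,c,d\in F^\times$, and consider the elements $\beta\in F_{a,c}^\times$
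and $\gamma\in F_c^\times$ which satisfy
\begin{equation}\label{norms}
N_{F_{a,c}/F}(\beta)\in bF^{\times2},\qquad N_{F_c/F}(\gamma)\in dF^{\times2}.
\end{equation}
\begin{enumerate}
\item[(a)] The product $\ang{a,b,c,d}$ vanishes if and only if
$N_{F_{a,c}/F_a}(\beta,\gamma)=0$ for some such $\beta$ and $\gamma$.
\item[(b)] The product $\ang{a,b,c,d}$ is defined if and only if
$N_{F_{a,c}/F}(\beta,\gamma)=0$ for some such $\beta$ and $\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
The sets $X=X_{F_a}$ and $Y=X_{F_c}$ have two elements each, and
$X_{F_{a,c}}=X\times Y$. Put $V=M_{F_a}$, $W=M_{F_c}$ and $P=M_{F_{a,c}}$. On
each of these modules, let $\Sigma$ be the map to $\F_2$ which sums the values
of a function. It induces corestriction to $F$.

In each of $V$ and $W$, take as first basis vector the constant function
$\mathbf 1$, and as second basis vector the indicator function of a point. The
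second coordinate is then $\Sigma$, and $g\in\Gamma$ acts by the matrices
\[
g_V=\begin{bmatrix}1&\chi_a(g)\\0&1\end{bmatrix},\qquad
g_W=\begin{bmatrix}1&\chi_c(g)\\0&1\end{bmatrix}.
\]
The equivariant pairing
\begin{equation}\label{pairing}
P\times W\to V,\qquad (fw)(x)=\sum_{y\in Y}f(x,y)w(y),
\end{equation}
identifies $P$ with $\Hom(W,V)$, on which $g$ acts by $f\mapsto g_Vfg_W^{-1}$.

Consequently, the continuous maps $\rho\colon\Gamma\to U_5$ with entry $(1,2)$
equal to $\chi_a$ and entry $(3,4)$ equal to $\chi_c$ are exactly the maps
\[
\rho(g)=\begin{bmatrix}g_V&B(g)g_W&T(g)\\0&g_W&C(g)\\0&0&1\end{bmatrix},
\]
where $B$, $C$, $T$ are $1$-cochains with values in $P$, $W$, $V$, respectively.
The entry $(2,3)$ of $\rho(g)$ is $\Sigma(B(g)g_W\mathbf 1)=\Sigma B(g)$, and
the entry $(4,5)$ is $\Sigma C(g)$. Block multiplication gives
\[
\rho(g)\rho(h)-\rho(gh)=
\begin{bmatrix}
0&\partial B(g,h)\,(gh)_W&(\partial T+B\cup C)(g,h)\\
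0&0&\partial C(g,h)\\
0&0&0
\end{bmatrix},
\]
where $(B\cup C)(g,h)=B(g)g_WC(h)$ is the cup product for the pairing
\eqref{pairing}.

Thus $\rho$ is a homomorphism if and only if $B$ and $C$ are cocycles and
$\partial T=B\cup C$. Passing to $\cl U_5$ discards the first coordinate of this
last equation. So $\rho$ induces a homomorphism to $\cl U_5$ if and only if $B$
and $C$ are cocycles and $\partial(\Sigma T)=\Sigma(B\cup C)$. Given cocycles
$B$ and $C$, a suitable $T$ exists in the first case if and only if
$[B\cup C]=0$. Since $\Sigma\colon V\to\F_2$ is onto, a suitable $T$ exists in
the second case if and only if $[\Sigma(B\cup C)]=0$.

The classes of the cocycles $B$ and $C$ are given by elements
$\beta\in F_{a,c}^\times$ and $\gamma\in F_c^\times$, and all $\beta$ and
$\gamma$ occur. The conditions $\Sigma B=\chi_b$ and $\Sigma C=\chi_d$ are
equivalent to \eqref{norms}. Finally, the pairing \eqref{pairing} pulls $w$ back
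to $X\times Y$, multiplies by $f$, and sums over the fibers of
$X\times Y\to X$. Hence
\[
[B\cup C]=N_{F_{a,c}/F_a}(\beta,\gamma),\qquad
[\Sigma(B\cup C)]=N_{F_{a,c}/F}(\beta,\gamma).
\]
Both assertions now follow from Dwyer's theorem.
\end{proof}

\subsection{Quaternion algebras}

We first recall the classical common slot lemma
\cite[Chapter III, Theorem 4.13]{Lam}, with its well-known short proof.

\begin{lemma}\label{slot}
Let $a_1,a_2,b_1,b_2\in F^\times$ satisfy $(a_1,b_1)=(a_2,b_2)$. Then
$(a_1,b_1w)=(a_2,b_2w)=0$ for some $w\in F^\times$.
\end{lemma}

\begin{proof}
If the two symbols are zero, take $w=1$. Otherwise, by (F1), they are the class
of a quaternion division algebra $Q$ containing pure quaternions $i_1,i_2$ with
$i_m^2=a_m$. The maps $j\mapsto i_mj+ji_m$ are two $F$-valued linear forms on
the $3$-dimensional space of pure quaternions, so they have a common zero
$j\neq0$. Put $w=j^2\in F^\times$. Then $(a_m,w)=[Q]=(a_m,b_m)$ for $m=1,2$.
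\end{proof}

Let $a\in F^\times$. In the rest of this subsection we write $N$ for
$N_{F_a/F}$, and $\ell\colon F_a\to F$ for the linear form
$\ell(x_0+x_1\sqrt a)=x_1$, whose kernel is $F$.

\begin{lemma}\label{transfer}
Let $\lambda\in F_a^\times\setminus F$ and $t\in F^\times$ satisfy
$(N(\lambda),t)=0$. Then $\ell(\lambda u^2)=t\,\ell(\lambda)$ for some nonzero
$u\in F_a$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_0+\lambda_1\sqrt a$ and $u=u_0+u_1\sqrt a$. Then
$\ell(\lambda u^2)=\lambda_1u_0^2+2\lambda_0u_0u_1+a\lambda_1u_1^2$, and
completing the square gives
\[
\lambda_1\,\ell(\lambda u^2)=(\lambda_1u_0+\lambda_0u_1)^2-N(\lambda)u_1^2.
\]
Since $\lambda_1\neq0$, the right-hand side takes the value $t\lambda_1^2\neq0$
by (F2).
\end{proof}

The next statement is \cite[Proposition 4.4]{MSdeg}. In the proof, a
corestriction is computed from a linear relation between the two slots, a device
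which goes back to Bass and Tate \cite{BT}.

\begin{prop}\label{rescale}
If $\pi,\mu\in F_a^\times$ satisfy $N(\pi,\mu)=0$, then $(\pi,\mu y)=0$ in
$\Br(F_a)$ for some $y\in F^\times$.
\end{prop}

\begin{proof}
If $F_a\simeq F\times F$, the hypothesis says that the two components of the
symbol $(\pi,\mu)$ are equal, and the assertion is Lemma~\ref{slot}. Suppose
then that $F_a$ is a field, and put $\nu=-\pi\mu$. By (F2),
\[
(\pi,\mu)=(\pi,\nu)=(\mu,\nu).
\]
If $\mu$ or $\nu$ lies in $F$, we may take it as $y$. Otherwise $r=\ell(\nu)$
and $s=-\ell(\mu)$ are nonzero, and $r\mu+s\nu\in F$. After multiplying $r$ and
$s$ by a common element of $F^\times$, we have $r\mu+s\nu\in\{0,1\}$. By (F2)
and (F3),
\[
0=N(r\mu,s\nu)=N(\mu,\nu)+(N(\mu),s)+(N(\nu),r).
\]
As $N(\mu,\nu)=0$, Lemma~\ref{slot} provides $w\in F^\times$ with
$(N(\mu),w/s)=(N(\nu),w/r)=0$. By Lemma~\ref{transfer}, there are
$u,v\in F_a^\times$ such that
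\[
\ell(\mu u^2+\nu v^2)=\frac ws\,\ell(\mu)+\frac wr\,\ell(\nu)
=\frac w{rs}\,\ell(r\mu+s\nu)=0.
\]
In other words, $\mu(u^2-\pi v^2)\in F$. If this element is zero, then $\pi$ is
a square and we take $y=1$. If not, we call it $y$. Then
$\mu y=(\mu u)^2-\pi(\mu v)^2$, and $(\pi,\mu y)=0$ by (F2).
\end{proof}

\section{The key proposition}\label{key-section}

\begin{prop}\label{key}
Let $a,c\in F^\times$, $\beta\in F_{a,c}^\times$ and $\gamma\in F_c^\times$. If
$N_{F_{a,c}/F}(\beta,\gamma)=0$, then there are $y\in F^\times$ and
$z\in F_c^\times$ such that $(\beta z,\gamma y)=0$ in $\Br(F_{a,c})$.
\end{prop}

\begin{proof}
Put $\pi=N_{F_{a,c}/F_c}(\beta)$. By (F3),
\[
N_{F_c/F}(\pi,\gamma)=N_{F_{a,c}/F}(\beta,\gamma)=0.
\]
Proposition~\ref{rescale} for $F_c/F$ gives $y\in F^\times$ with
$(\pi,\gamma y)=0$ in $\Br(F_c)$. By (F3) again,
\[
N_{F_{a,c}/F_c}(\gamma y,\beta)=(\gamma y,\pi)=0.
\]
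Now apply Proposition~\ref{rescale} to $F_{a,c}=(F_c)_a$ over $F_c$, one factor
at a time if $F_c\simeq F\times F$. It gives $z\in F_c^\times$ with
$(\gamma y,\beta z)=0$ in $\Br(F_{a,c})$.
\end{proof}

\begin{rmk}\label{why}
With blocks of sizes $2,1,2$, as in \cite{GMT} and \cite{MS}, the symbol to be
made trivial is $(\alpha,\delta)\in\Br(F_{a,d})$, where $\alpha\in F_a^\times$
and $\delta\in F_d^\times$. It lives over an algebra of degree $4$, but its
slots may be rescaled only by $F^\times$. Before Proposition~\ref{rescale} can
be used, one must therefore descend to a symbol over $F_a$ with trivial
corestriction, and this is the task of \cite[Proposition 3.1]{MS}. With blocks
of sizes $2,2,1$, the triviality of a corestriction is the hypothesis itself.
Moreover, \eqref{norms} allows $\gamma$ to be rescaled by $F^\times$ and $\beta$
by $F_c^\times$, which is what the two steps of the tower require.
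\end{rmk}

\section{Proof of Theorem \ref{mainthm}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
In characteristic $2$ the group $H^2(F,\Z/2\Z)$ is zero
\cite[Chapter II, \S2.2, Proposition 3]{Se}, so any non-empty subset of it
contains $0$.

In any other characteristic, represent $\chi_1,\chi_2,\chi_3,\chi_4$ by
$a,b,c,d\in F^\times$. Since $\ang{a,b,c,d}$ is defined,
Proposition~\ref{criterion}(b) gives $\beta\in F_{a,c}^\times$ and
$\gamma\in F_c^\times$ which satisfy \eqref{norms} and
$N_{F_{a,c}/F}(\beta,\gamma)=0$. Choose $y\in F^\times$ and $z\in F_c^\times$ as
in Proposition~\ref{key}. We have
\[
N_{F_{a,c}/F}(\beta z)=N_{F_{a,c}/F}(\beta)\,N_{F_c/F}(z)^2,\qquad
N_{F_c/F}(\gamma y)=N_{F_c/F}(\gamma)\,y^2,
\]
so $\beta z$ and $\gamma y$ also satisfy \eqref{norms}. The symbol
$(\beta z,\gamma y)$ is zero, and hence so is its corestriction to $F_a$. By
Proposition~\ref{criterion}(a), the product $\ang{a,b,c,d}$ vanishes.
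\end{proof}

\end{document}
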